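\documentclass[11pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\mc}{\mathcal}
\newcommand{\ri}{\mathrm i}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\st}{\mathrm{Stab}}
\newcommand{\scal}[1]{\left\langle#1\right\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{df}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{The Euler form and $\sigma$-exceptional collections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dimitrov and Katzarkov proved that every locally finite stability condition
$\sigma=(\mc P,Z)$ on the derived category of the acyclic triangular quiver
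$Q_1$ admits a full $\sigma$-exceptional collection. We deduce this theorem
from three elementary properties of the Euler form of $Q_1$.

If $t$ is not the phase of a semistable object, then the heart $\mc P(t,t+1]$
has finite length, and its simple objects form the required collection. The
same proof works for all acyclic Dynkin and Euclidean quivers.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

To a triangulated category $\mc T$, T.~Bridgeland \cite{Br1} attached the
complex manifold $\st(\mc T)$ of its locally finite stability conditions.
E.~Macr\`i \cite{Ma} showed how a full exceptional collection produces an open
subset of this manifold. To ask whether these subsets cover $\st(\mc T)$ is to
ask whether each $\sigma$ admits a full \emph{$\sigma$-exceptional collection},
a notion due to G.~Dimitrov and L.~Katzarkov \cite{DK}
(Definition~\ref{def}).

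\medskip
\noindent 1.1. The purpose of this note is to give a short proof of the main
theorem of \cite{DK}:

\begin{theorem}\label{main}
Let $k$ be an algebraically closed field, and let $Q_1$ be the quiver with
vertices $1,2,3$ and arrows $1\to2$, $2\to3$, $1\to3$. Then every
$\sigma\in\st(D^b(Rep_k(Q_1)))$ admits a full $\sigma$-exceptional collection.
\end{theorem}

The original proof classifies the exceptional representations of $Q_1$ and
follows the Harder--Narasimhan filtrations of the non-semistable ones through
many cases. S.~Ruan and X.~Wang \cite{RW} gave a second proof, by describing the
finest t-stabilities on the weighted projective line of weight type $(2)$.
T.~Otani \cite{Ot} proved the analogous theorem for Dynkin quivers, using simple
tilts, and conjectured it for Euclidean quivers.

The closest work to ours is that of T.~Otani and D.~Wu \cite{OW}, where the
theorem is stated for all connected acyclic quivers and stability conditions
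with the support property. (For Euclidean quivers this property is automatic
\cite{WZ}.) Their argument has two steps. First, Kac's theorem yields a gap in
the set of phases, and the support property turns the gap into a heart of finite
length (see also \cite[Lemma 3.1]{QW}). Second, they appeal to the
correspondence between such hearts and full Ext-exceptional collections. This
correspondence is a theorem in its own right. In \cite[Proposition 3.14]{IJ} it
is obtained by passing from the heart to a silting object \cite{KY}, ordering
the summands of that object into an exceptional collection \cite{AI}, and
returning to the simple objects by mutations.

\medskip
\noindent 1.2. We keep the two-step plan of \cite{OW}, but prove each step
directly from the Euler form. No classification of objects, Kac's theorem,
support property, silting theory, tilting or mutation is used. The paper is
organized as follows.

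In Section~\ref{euler} we read off three properties of the Euler form of $Q_1$
from its formula. Section~\ref{prelim} recalls the definitions.

In Section~\ref{length} we show that $\mc P(t,t+1]$ has finite length as soon as
$\mc P(t)=0$. The reason is that the classes of stable objects lie in finitely
many arithmetic progressions. The same periodicity was used to study phases in
\cite[Corollary 3.15]{DHKK}, and bounding length by a discrete central charge is
an idea found in \cite{Br2}.

Section~\ref{simples} contains the main simplification. If the simple objects of
a heart of finite length had a cycle of extensions, then the sum of the classes
along the cycle would lie in the kernel of the Euler form, which is
nondegenerate. The comparison of degrees which opens this argument is a standard
device for hereditary categories (compare \cite{AI,BRT}).

Theorem~\ref{main} follows in Section~\ref{application}, where we also note that
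the proof applies to every acyclic Dynkin or Euclidean quiver. We make no claim
about wild quivers.

\medskip
\noindent\textit{\textbf{Some notations.}} Throughout, $k$ is algebraically
closed, $Q$ is a finite quiver without oriented cycles, $\mc A=Rep_k(Q)$ is its
category of finite-dimensional representations, and $\mc T=D^b(\mc A)$. We put
$\Hom^p(X,Y)=\Hom(X,Y[p])$ and $\hom^p(X,Y)=\dim_k\Hom^p(X,Y)$. The class of $X$
in the Grothendieck group $K(\mc T)$ is $[X]$; we omit the brackets when
evaluating a function on it.

\section{On the Euler form of \texorpdfstring{$Q_1$}{Q1}}\label{euler}

We use the following textbook facts (see \cite{CB,Ha}). The category $\mc A$ is
hereditary, so each indecomposable $X\in\mc T$ is isomorphic to $X'[d]$ for some
$X'\in\mc A$ and a unique integer $d=\deg(X)$. For indecomposable $X,Y$ it
follows that
\begin{equation}\label{degrees}
\Hom^p(X,Y)\neq0\quad\Longrightarrow\quad p+\deg(Y)-\deg(X)\in\{0,1\}.
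\end{equation}
Dimension vectors identify $K(\mc T)$ with $\ZZ^n$, where $n$ is the number of
vertices. The Euler form $\scal{X,Y}=\sum_p(-1)^p\hom^p(X,Y)$ is then
\[
\scal{x,y}=\sum_i x_iy_i-\sum_{\text{arrows } i\to j}x_iy_j .
\]
We write $q(x)=\scal{x,x}$. The next lemma is all that we need to know about
$Q_1$.

\begin{lemma}\label{form}
For $Q=Q_1$ the following hold:
\begin{itemize}
\item[\textbf{(a)}] If $\scal{v,x}=0$ for all $x\in K(\mc T)$, then $v=0$.
\item[\textbf{(b)}] If $q(v)\leq0$, then $\scal{v,x}+\scal{x,v}=0$ for all
$x\in K(\mc T)$.
\item[\textbf{(c)}] There are a class $\delta$ and a finite set
$F\subset K(\mc T)$ such that every $x$ with $q(x)\leq1$ lies in $F+\ZZ\delta$.
\end{itemize}
\end{lemma}

\begin{proof}
The matrix of the Euler form is triangular with ones on the diagonal, which
gives \textbf{(a)}. Since any two vertices are joined by exactly one arrow,
\[
\scal{x,y}+\scal{y,x}=\sum_{i<j}(x_i-x_j)(y_i-y_j),\qquad
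2q(x)=\sum_{i<j}(x_i-x_j)^2 .
\]
If $q(v)\leq0$, then $v_1=v_2=v_3$, and \textbf{(b)} follows. If $q(x)\leq1$,
then $|x_i-x_3|\leq1$ for all $i$, so \textbf{(c)} holds with $\delta=(1,1,1)$
and $F=\{-1,0,1\}^3$.
\end{proof}

\section{Preliminaries}\label{prelim}

\subsection{Hearts}\label{hearts}
Let $\mc H$ be the heart of a bounded t-structure on $\mc T$. It is an abelian
category, whose short exact sequences are the triangles with all three vertices
in $\mc H$, and $\Hom^p(X,Y)=0$ for $X,Y\in\mc H$ and $p<0$. It generates
$\mc T$ as a triangulated category, and $K(\mc H)=K(\mc T)$
(see \cite{BBD,Br1}).

\subsection{Stability conditions}\label{stab}
A stability condition $\sigma=(\mc P,Z)$ consists of a homomorphism
$Z:K(\mc T)\to\CC$ and full subcategories $\mc P(\phi)$, $\phi\in\RR$. The
nonzero objects of $\mc P(\phi)$ are called semistable of phase $\phi$. For
$\sigma\in\st(\mc T)$ we use only the following basic properties
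\cite[Sections 3 and 5]{Br1}:
\begin{itemize}
\item[\textbf{S1.}] $\mc P(\phi+1)=\mc P(\phi)[1]$, and
$Z(X)\in\RR_{>0}\exp(\ri\pi\phi)$ for each nonzero $X\in\mc P(\phi)$.
\item[\textbf{S2.}] For each $t\in\RR$ the extension closure $\mc P(t,t+1]$ of
the categories $\mc P(\phi)$, $t<\phi\leq t+1$, is the heart of a bounded
t-structure. Each of its objects has a finite (Harder--Narasimhan) filtration in
this heart with semistable factors of phases in $(t,t+1]$.
\item[\textbf{S3.}] By local finiteness, $\mc P(\phi)$ is an abelian category of
finite length. Its simple objects are called stable. Thus each semistable object
is an iterated extension of stable objects of the same phase.
\end{itemize}

\subsection{\texorpdfstring{$\sigma$}{sigma}-exceptional collections}
An object $E$ is \emph{exceptional} if $\Hom(E,E)=k$ and $\Hom^p(E,E)=0$ for
$p\neq0$. A sequence $(E_1,\dots,E_m)$ of exceptional objects is an
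\emph{exceptional collection} if $\Hom^p(E_i,E_j)=0$ for $i>j$ and all $p$. It is
\emph{full} if it generates $\mc T$, and \emph{Ext-exceptional} if
$\Hom^p(E_i,E_j)=0$ for $i\neq j$ and $p\leq0$.

\begin{df}[\cite{DK}]\label{def}
An Ext-exceptional collection is \emph{$\sigma$-exceptional} if, for some
$t\in\RR$, all its members are $\sigma$-semistable with phases in $(t,t+1)$.
\end{df}

\section{Hearts of finite length}\label{length}

\begin{prop}\label{finite}
Assume that $Q$ has property \textbf{(c)} of Lemma~\ref{form}. If
$\sigma=(\mc P,Z)\in\st(\mc T)$ and $\mc P(t)=0$, then the heart
$\mc H=\mc P(t,t+1]$ has finite length.
\end{prop}

\begin{proof}
Consider the homomorphism
\[
h:K(\mc T)\to\RR,\qquad h(x)=\mathrm{Im}\bigl(\exp(-\ri\pi t)\,Z(x)\bigr).
\]
The set $h(F+\ZZ\delta)=h(F)+\ZZ\,h(\delta)$ is a finite union of (possibly
constant) arithmetic progressions. Hence it is disjoint from the interval
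$(0,c)$ for some $c>0$.

Let $S$ be stable with phase in $(t,t+1]$. Since $\mc P(t+1)=\mc P(t)[1]=0$, the
phase lies in $(t,t+1)$, and so $h(S)>0$ by \textbf{S1}. By Schur's lemma
$\Hom(S,S)=k$. In particular $S$ is a shift of a representation, and
$q(S)=1-\hom^1(S,S)\leq1$. Therefore $[S]\in F+\ZZ\delta$, and $h(S)\geq c$.

By \textbf{S2} and \textbf{S3}, each nonzero object of $\mc H$ is an iterated
extension of such objects $S$, so $h$ is at least $c$ on it. Consequently, a
filtration of an object $X\in\mc H$ has at most $h(X)/c$ nonzero factors.
\end{proof}

\section{The simple objects of a heart}\label{simples}

\begin{prop}\label{order}
Assume that $Q$ has properties \textbf{(a)} and \textbf{(b)} of
Lemma~\ref{form}. Let $\mc H$ be the heart of a bounded t-structure on $\mc T$.
If $\mc H$ has finite length, then its simple objects, suitably ordered, form a
full Ext-exceptional collection.
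\end{prop}

\begin{proof}
By the Jordan--H\"older theorem, the classes of the simple objects of $\mc H$
form a basis of $K(\mc H)=K(\mc T)$. So there are $n$ of them up to isomorphism,
say $S_1,\dots,S_n$, and they generate $\mc T$. Subsection~\ref{hearts} and
Schur's lemma give
\begin{equation}\label{schur}
\hom^p(S_i,S_j)=0\ \text{ for }p<0,\qquad
\hom^0(S_i,S_j)=\begin{cases}1,& i=j,\\ 0,& i\neq j.\end{cases}
\end{equation}
Draw an arrow $i\to j$ whenever $\Hom^p(S_i,S_j)\neq0$ for some $p\geq1$,
allowing $i=j$. It suffices to show that this graph has no oriented cycle, a
loop being counted as a cycle. Indeed, each $S_i$ is then exceptional, and we
can renumber the $S_i$ so that $i\to j$ implies $i<j$. By \eqref{schur}, the
collection $(S_1,\dots,S_n)$ is then Ext-exceptional.

Put $d_i=\deg(S_i)$. From \eqref{degrees} we see that an arrow $i\to j$ forces
$d_j\leq d_i$, and that for $d_i=d_j$ it can only come from $p=1$.

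Suppose that $C$ is the set of vertices of an oriented cycle. The degree does
not increase along arrows, so it has a constant value $d$ on $C$. Let
\[
v=\sum_{i\in C}[S_i]\neq0,\qquad a_j=\scal{v,S_j},\qquad b_j=\scal{S_j,v}.
\]
We claim that for each $j$:
\begin{itemize}
\item[(i)] if $d_j\neq d$, then $a_j=0$ or $b_j=0$;
\item[(ii)] if $d_j=d$, then $a_j\leq0$ and $b_j\leq0$.
\end{itemize}
In case (i) we have $j\notin C$. If $d_j>d$, there is no arrow from $C$ to $j$,
so $a_j=0$ by \eqref{schur}. If $d_j<d$, there is no arrow from $j$ to $C$, so
$b_j=0$. In case (ii) we have
\[
a_j=\sum_{i\in C}\hom^0(S_i,S_j)-\sum_{i\in C}\hom^1(S_i,S_j).
\]
For $j\notin C$ the first sum is $0$. For $j\in C$ it is $1$, while the second
sum is at least $1$, because an arrow of the cycle ends at $j$. Thus $a_j\leq0$.
The arrow of the cycle starting at $j$ gives $b_j\leq0$ in the same way.

By (ii), $q(v)=\sum_{j\in C}a_j\leq0$. Property \textbf{(b)} now gives
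$a_j+b_j=0$ for all $j$. In both cases (i) and (ii) this forces $a_j=0$. As the
classes $[S_j]$ span $K(\mc T)$, property \textbf{(a)} gives $v=0$, a
contradiction.
\end{proof}

\section{Application to \texorpdfstring{$\st(D^b(Q_1))$}{Stab}}
\label{application}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $Q=Q_1$ and $\sigma=(\mc P,Z)\in\st(\mc T)$. If $\mc P(\phi)\neq0$, then
$\pi\phi$ is an argument of a nonzero element of the countable set
$Z(K(\mc T))$. So there are only countably many such $\phi$, and we can choose
$t$ with $\mc P(t)=0$.

By Lemma~\ref{form} and Propositions~\ref{finite} and~\ref{order}, the simple
objects of $\mc P(t,t+1]$ can be ordered into a full Ext-exceptional collection.
The Harder--Narasimhan filtration of a simple object has a single factor, so by
\textbf{S2} these objects are semistable. Their phases lie in $(t,t+1)$, since
$\mc P(t+1)=0$. Hence the collection is $\sigma$-exceptional.
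\end{proof}

The quiver entered only through Lemma~\ref{form}. We therefore obtain the
following more precise form of the results of \cite{Ot,OW} for Dynkin and
Euclidean quivers. It covers the square quiver $Q_2$, for which the question was
raised in \cite{DK}.

\begin{theorem}\label{tame}
Let $Q$ be an acyclic Dynkin or Euclidean quiver, and let
$\sigma=(\mc P,Z)\in\st(\mc T)$. For each $t$ with $\mc P(t)=0$, and so for all
but countably many $t\in\RR$, the simple objects of $\mc P(t,t+1]$ can be ordered
into a full $\sigma$-exceptional collection.
\end{theorem}

\begin{proof}
We only have to check the three properties in Lemma~\ref{form}. Property
\textbf{(a)} holds because the matrix of the Euler form of an acyclic quiver is
unitriangular for a suitable order of the vertices. By \cite[\S4]{CB}, the form
$q$ is positive semidefinite, and both $\{v:q(v)=0\}$ and the kernel of
$\scal{x,y}+\scal{y,x}$ are equal to $\ZZ\delta$. Here $\delta=0$ in the Dynkin
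case, and $\delta$ is the minimal positive imaginary root in the Euclidean case.
This gives \textbf{(b)}. It also shows that $q$ descends to a positive definite
form on the lattice $K(\mc T)/\ZZ\delta$. Such a form is at most $1$ on only
finitely many vectors, which gives \textbf{(c)}.
\end{proof}

\begin{remark}
A major obstacle in \cite{DK} is the couple of exceptional representations
$M,M'$ of $Q_1$, with dimension vectors $(0,1,0)$ and $(1,0,1)$, for which
$\Ext^1(M,M')$ and $\Ext^1(M',M)$ are both nonzero. Here it needs no separate
treatment. It is a cycle of length two with $v=\delta$, so $M$ and $M'$ are never
both simple in a heart of finite length.
\end{remark}

\begin{thebibliography}{DHKK}

\bibitem[AI]{AI} T.~Aihara, O.~Iyama, \emph{Silting mutation in triangulated
categories}, J. London Math. Soc. \textbf{85} (2012), 633--668.

\bibitem[BBD]{BBD} A.~Beilinson, J.~Bernstein, P.~Deligne, \emph{Faisceaux
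pervers}, Ast\'erisque \textbf{100} (1982).

\bibitem[Br1]{Br1} T.~Bridgeland, \emph{Stability conditions on triangulated
categories}, Ann. of Math. \textbf{166} (2007), 317--345.

\bibitem[Br2]{Br2} T.~Bridgeland, \emph{Stability conditions on K3 surfaces},
Duke Math. J. \textbf{141} (2008), 241--291.

\bibitem[BRT]{BRT} A.~B.~Buan, I.~Reiten, H.~Thomas, \emph{From $m$-clusters to
$m$-noncrossing partitions via exceptional sequences}, Math. Z. \textbf{271}
(2012), 1117--1139.

\bibitem[CB]{CB} W.~Crawley-Boevey, \emph{Lectures on representations of
quivers}, Oxford, 1992.

\bibitem[DHKK]{DHKK} G.~Dimitrov, F.~Haiden, L.~Katzarkov, M.~Kontsevich,
\emph{Dynamical systems and categories}, arXiv:1307.8418.

\bibitem[DK]{DK} G.~Dimitrov, L.~Katzarkov, \emph{Non-semistable exceptional
objects in hereditary categories}, arXiv:1311.7125.

\bibitem[Ha]{Ha} D.~Happel, \emph{Triangulated categories in the representation
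theory of finite dimensional algebras}, London Math. Soc. Lecture Note Ser.
\textbf{119}, Cambridge Univ. Press, 1988.

\bibitem[IJ]{IJ} O.~Iyama, H.~Jin, \emph{Positive Fuss--Catalan numbers and
simple-minded systems in negative Calabi--Yau categories}, arXiv:2002.09952.

\bibitem[KY]{KY} S.~Koenig, D.~Yang, \emph{Silting objects, simple-minded
collections, $t$-structures and co-$t$-structures for finite-dimensional
algebras}, Doc. Math. \textbf{19} (2014), 403--438.

\bibitem[Ma]{Ma} E.~Macr\`i, \emph{Stability conditions on curves}, Math. Res.
Lett. \textbf{14} (2007), 657--672.

\bibitem[Ot]{Ot} T.~Otani, \emph{Full exceptional collections and stability
conditions for Dynkin quivers}, arXiv:2210.08479.

\bibitem[OW]{OW} T.~Otani, D.~Wu, \emph{Stability conditions and algebraic hearts
for acyclic quivers}, arXiv:2510.08961.

\bibitem[QW]{QW} Y.~Qiu, J.~Woolf, \emph{Contractible stability spaces and
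faithful braid group actions}, Geom. Topol. \textbf{22} (2018), 3701--3760.

\bibitem[RW]{RW} S.~Ruan, X.~Wang, \emph{t-stabilities for a weighted projective
line}, arXiv:1710.00986.

\bibitem[WZ]{WZ} D.~Wu, N.~Zhang, \emph{The global dimension function on
stability manifolds}, arXiv:2608.28187.

\end{thebibliography}

\end{document}
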